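\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cP}{\mathcal P}
\newcommand{\pr}{\mathrm P}

\title{Random graphs with minimum degree three:\\ a short proof that P\'osa sets are large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}\small
Mathematics Subject Classifications: 05C80, 05C45, 05C30\\
Keywords: sparse random graphs, minimum degree, rotations, P\'osa sets
\end{center}

\begin{abstract}
Frieze and Pittel showed that in a random graph with $n$ vertices, $m\ge 2.662n$ edges and
minimum degree at least three, P\'osa rotations of a longest path are likely to produce
$n^{1-o(1)}$ endpoints. We give a short proof of their theorem, with the same threshold
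constant. It shows that the number of endpoints is in fact linear.
\end{abstract}

\section{Introduction}

The study of Hamilton cycles in random graphs goes back to a question of Erd\H os and
R\'enyi~\cite{ER}. P\'osa~\cite{Po} found the order of magnitude, $n\ln n$, of the number of edges
that makes $G(n,m)$ Hamiltonian with high probability (whp). His method underlies much of the
later work, including the sharp threshold of Koml\'os and Szemer\'edi~\cite{KS}.

The method is as follows. Let $P=x_0x_1\dots x_h$ be a longest path starting at a given vertex
$x_0$ of a graph $G$. An edge $x_hx_i$ with $i<h-1$ yields another such path,
$x_0\dots x_ix_hx_{h-1}\dots x_{i+1}$. This step is a \emph{rotation} with \emph{pivot} $x_i$.
Let $\cP$ consist of $P$ and all paths reachable from it by repeated rotations. Let $S$ be the set
of their final vertices, or \emph{endpoints}, and let $T$ be the set of vertices outside $S$ with
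a neighbor in $S$. We call $(S,T)$ a \emph{P\'osa pair}. P\'osa proved that
\begin{equation}\label{posa}
|T|<2|S|,
\end{equation}
so $S$ is large whenever small sets expand well.

Let $G_3(n,m)$ be uniformly distributed over the graphs on $[n]$ with $m$ edges and minimum degree
at least $3$. For $m=3n/2$ this is the random cubic graph, which is whp Hamiltonian by a theorem of
Robinson and Wormald~\cite{RW}. For $m=cn$, Hamiltonicity was proved by Bollob\'as, Cooper, Fenner
and Frieze~\cite{BCFF} for large $c$, by Frieze~\cite{Fr} for $c\ge10$, and by Anastos and
Frieze~\cite{AF1} for $c>2.662\dots$. At these densities small sets need not expand by a factor
of $2$, and \eqref{posa} is not enough. The last result relies instead on the theorem of Frieze and
Pittel~\cite{FP} that P\'osa pairs are whp almost linear in size. We prove that theorem in a
stronger form.

\begin{Theorem}\label{main}
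Put $f_k(x)=\sum_{j\ge k}x^j/j!$. Let $x^*=4.789771\dots$ be the positive solution of
$x^3f_1(x)=f_2(x)^2$, and let
$$
a^*=\frac{x^*f_2(x^*)}{2f_3(x^*)}\approx 2.6616.
$$
For every $\eps>0$ there is $\alpha>0$ such that, if $(a^*+\eps)n\le m\le\binom n2$, then with
probability $1-O(n^{-1/2})$ every P\'osa pair of $G_3(n,m)$ satisfies
$$
|S|+|T|\ge\alpha n.
$$
In particular, whp every P\'osa pair satisfies $|S|+|T|\ge n^{1-\delta_n}$, where
$\delta_n=(\ln\ln n)^{-1/2}$.
\end{Theorem}

The last assertion is Theorem 1.1 of~\cite{FP}. The proof there, the only one we know of, first
shows that small subgraphs have edge density at most $1+o(1)$. It then enumerates the possible
graphs on $S\cup T$ according to seven parameters, in two different ways, and maximizes the
resulting entropy functions.

We look only at the edges that the rotations insert or delete. Section~2 shows that they contain a
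subdivided multigraph of average degree at least $3$, in which every second vertex along each
subdivided edge has degree exactly $3$ in $G$. Section~3 counts these objects. Each subdivided edge
contributes a geometric series, and $a^*$ is the point beyond which the series converges. This
completes the proof for $m=O(n)$, the range in which the estimates of~\cite{FP} are carried out.
Section~4 is needed only to allow $m/n$ to be unbounded.

No result of~\cite{FP} is used, but several ideas come from there. Parts (ii) and (iii) of
Lemma~\ref{rot} are counterparts of their Lemmas 2.2(i) and 2.1, and they too examine the leftmost
part of the path. Lemma~\ref{one} follows their generating function estimates, and their closing
remark singles out alternating cycles as the dominant configurations. A graph on endpoints and
pivots similar to ours appears in Anastos and Frieze~\cite{AF2}. Following forced rotations through
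vertices of degree $3$ goes back to Thomason~\cite{Th}. Counting a graph through its kernel, as
in~\cite{PW2}, and switching edges, as in~\cite{McK}, are standard techniques.

\section{Rotations in a graph of minimum degree at least three}

In this section $G$ is any graph of minimum degree at least $3$, and $P,\cP,S,T$ are as above.
The paths in $\cP$ all have the same vertex set, and all are longest paths from $x_0$. So if
$Q\in\cP$ ends at $s$, then every edge $st$ of $G$ not on $Q$ gives a rotation of $Q$ with pivot $t$.
This rotation inserts $st$ and deletes $ts'$, where $s'\ne s$ is the successor of $t$ on $Q$. The
new endpoint is $s'$, and the part of $Q$ from $x_0$ to $t$ is unchanged.

Let $H$ be the graph formed by all edges that are inserted or deleted in some rotation of some path
in $\cP$.

\begin{Lemma}\label{rot}\
\begin{enumerate}[(i)]
\item $S\subseteq V(H)\subseteq S\cup T$, every edge of $H$ meets $S$, and $H$ has minimum degree
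at least $2$.
\item Let $s\in S$ and $d_H(s)=2$. Then $d_G(s)=3$. If moreover $sts'$ is a path in $H$ with
$d_H(t)=2$, then every $Q\in\cP$ ending at $s$ can be rotated with pivot $t$, and the new endpoint
is $s'$. In particular $s'\in S$.
\item Some vertex has degree at least $3$ in $H$.
\end{enumerate}
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{rot}.}
(i) An inserted edge contains the old endpoint and a deleted edge contains the new one. Hence every
edge of $H$ meets $S$, and $V(H)\subseteq S\cup T$. If $Q\in\cP$ ends at $s$, then each of the
$d_G(s)-1\ge2$ edges at $s$ not on $Q$ can be inserted, and so lies in $H$. A vertex of $H$ outside
$S$ is the pivot of some rotation, and both edges of that rotation contain it.
\smallskip

(ii) Let $Q\in\cP$ end at $s$. The $d_G(s)-1\ge 2$ edges at $s$ not on $Q$ lie in $H$. As
$d_H(s)=2$, we have $d_G(s)=3$, and these are exactly the edges of $H$ at $s$. So $st$ can be
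inserted. The edge then deleted is another edge of $H$ at $t$, and the only one is $ts'$.
\smallskip

(iii) Suppose that $H$ is $2$-regular, and let $v_0$ be the first vertex of $P$ that lies in $H$.
All pivots lie in $H$, so every path in $\cP$ begins with the part of $P$ from $x_0$ to $v_0$. The
other vertices of $H$ come later, and therefore $v_0\notin S$.

Let $v_0v_1\dots v_r$, with $v_r=v_0$, be the cycle of $H$ through $v_0$. By (i), some $Q\in\cP$
ends at $v_1$. By (ii), we can rotate it with pivots $v_2,v_4,\dots$ in turn, obtaining the
endpoints $v_3,v_5,\dots$. Since $v_r\notin S$, the length $r$ is even, and we reach a path $Q'$
ending at $v_{r-1}$. The pivots used all come after $v_0$, so $v_0$ has the same successor on $Q$
and on $Q'$.

Now rotate each of these two paths with pivot $v_0$. In both cases the new endpoint is that
successor. But by (ii) it is $v_{r-1}$ for $Q$ and $v_1$ for $Q'$, a contradiction.\qed
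\medskip

We now name the structure to be counted. A \emph{link} on a vertex set $B$ is a path or cycle
$v_0v_1\dots v_{\ell+1}$, $\ell\ge0$, whose ends $v_0,v_{\ell+1}$ lie in $B$ and whose
\emph{interior} vertices $v_1,\dots,v_\ell$ do not. In a link, either the odd-numbered or the
even-numbered interior vertices are \emph{marked}. A \emph{witness} is a non-empty set $B$
together with $\lceil 3|B|/2\rceil$ links on $B$, no two of which share an edge or an interior
vertex. It \emph{occurs} in $G$ if all its edges belong to $G$ and all its marked vertices have
degree exactly $3$ in $G$.

\begin{Lemma}\label{wit}
Some witness with all its vertices in $S\cup T$ occurs in $G$.
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{wit}.}
Let $B=\{v:d_H(v)\ge3\}$, which is non-empty by Lemma~\ref{rot}(iii). Follow each edge of $H$ out
of $B$, through vertices of degree $2$ in $H$, until $B$ is reached again. This produces
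$\frac12\sum_{v\in B}d_H(v)\ge 3|B|/2$ paths and cycles, no two sharing an edge or an interior
vertex. Keep $\lceil3|B|/2\rceil$ of them.

Let $v_0\dots v_{\ell+1}$ be one of these. If $\ell\le1$, mark the even-numbered interior vertices,
of which there are none. Otherwise $v_1$ or $v_2$ lies in $S$, by Lemma~\ref{rot}(i). By
Lemma~\ref{rot}(ii), all interior vertices of the same parity then lie in $S$ and have degree $3$
in $G$. Mark those.\qed

\section{Small witnesses are unlikely}

Fix a constant $K$, and assume in this section that $(a^*+\eps)n\le m\le Kn$. All constants here
depend only on $\eps$ and $K$.

The function $xf_2(x)/f_3(x)$ is the mean of a Poisson$(x)$ variable conditioned to be at least $3$,
and it increases strictly from $3$ to $\infty$. So the equation
\begin{equation}\label{lambda}
\frac{\la f_2(\la)}{f_3(\la)}=\frac{2m}{n}
\end{equation}
defines $\la$, and $\la$ stays in a compact subset of $(x^*,\infty)$.

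The series $f_2(x)^2-x^3f_1(x)$ starts at $x^4$, and for $j\ge4$ its coefficient of $x^j/j!$ is
$2^j-2j-2-j(j-1)(j-2)$. This is negative for $j\le9$ and positive for $j\ge10$. Thus the series
divided by $x^{10}$ is strictly increasing, so $x^*$ is its only positive zero and it is positive
beyond $x^*$. Writing $f_k$ for $f_k(\la)$, we can therefore fix a constant $\eta\in(0,1)$ with
\begin{equation}\label{sub}
\frac{\la^3f_1}{f_2^2}\le(1-\eta)^3.
\end{equation}

We need two standard enumeration results. By the pairing model of Bollob\'as~\cite{Bo}, at most
$(2M-1)!!/\prod_v d_v!$ graphs have a given degree sequence $(d_v)$ with sum $2M$. Next, let
$C(n,m)$ be the number of graphs on $[n]$ with $m$ edges and minimum degree at least $3$. The
asymptotic formula of Pittel and Wormald~\cite{PW1} shows that, when $m/n$ stays in a compact subset
of $(3/2,\infty)$,
\begin{equation}\label{count}
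C(n,m)=\Theta\left(n^{-1/2}\,(2m-1)!!\,\frac{f_3^{\,n}}{\la^{2m}}\right).
\end{equation}

Give each edge of a witness the weight
$$
p=\frac{\la^2}{2m(1-\eta)}.
$$
Give each marked vertex the weight $\la/f_3$, each unmarked interior vertex the weight $f_1/f_3$,
and each vertex of $B$ the weight $f_0/f_3$. Let $w(W)$ be the product of the weights of all edges
and vertices of the witness $W$.

\begin{Lemma}\label{one}
Uniformly over witnesses $W$ with at most $\eta n/2$ vertices, all in $[n]$,
$$
\pr\bigl(W\text{ occurs in }G_3(n,m)\bigr)=O\bigl(n^{1/2}\,w(W)\bigr).
$$
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{one}.}
Let $W$ have $\mu$ edges and put $M=m-\mu$. There are at most $2|B|$ links, so
$\mu\le2|V(W)|\le\eta m$.

A graph in which $W$ occurs is determined by its $M$ edges outside $W$. In the graph formed by those
edges, the degree of $v$ is exactly $1$ if $v$ is marked, at least $1$ if $v$ is an unmarked
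interior vertex, and at least $3$ if $v\notin V(W)$. Let $g_v(x)$ be $x$, $f_1(x)$ or $f_3(x)$ in
these three cases, and $f_0(x)$ if $v\in B$. Summing the pairing bound over degree sequences, the
number of such graphs is at most
$$
(2M-1)!!\,[x^{2M}]\prod_{v\in[n]}g_v(x)\le\frac{(2M-1)!!}{\la^{2M}}\prod_{v\in[n]}g_v(\la).
$$
Divide by \eqref{count} and use $(2m-1)!!/(2M-1)!!\ge(2M)^\mu\ge\bigl(2m(1-\eta)\bigr)^\mu$.\qed

\begin{Lemma}\label{sum}
There is a constant $\alpha>0$ such that, with probability $1-O(n^{-1/2})$, no witness with at most
$\alpha n$ vertices occurs in $G_3(n,m)$.
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{sum}.}
We sum the weights, starting with a single link with given ends. Each interior vertex can be chosen
in at most $n$ ways and adds one edge. By \eqref{lambda}, it therefore contributes at most
$$
\beta=np\,\frac{\la}{f_3}=\frac{\la^2}{(1-\eta)f_2}\qquad\text{or}\qquad
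\gamma=np\,\frac{f_1}{f_3}=\frac{\la f_1}{(1-\eta)f_2},
$$
according as it is marked or not. These factors alternate along the link, and
$\beta\gamma\le1-\eta$ by \eqref{sub}. Allowing for both markings and both parities of the length,
the links with given ends have total weight, not counting the ends, at most
$$
p\,(2+\beta+\gamma)\sum_{i\ge0}(\beta\gamma)^i\le\frac An .
$$
Here $A$ is a constant, which we take large enough that also $A\ge f_0/f_3>1$.

Let $b=|B|$, $q=\lceil3b/2\rceil$ and $j=q-b=\lceil b/2\rceil$. Each link has $b^2$ choices of ends,
and the $q$ links are distinct and unordered. As $q!\ge(b/e)^q$ and $b+q\le5j$, the witnesses with
$|B|=b$ have total weight at most
$$
\binom nb A^b\,\frac1{q!}\left(\frac{Ab^2}{n}\right)^{q}
\le\left(\frac{eAn}{b}\right)^{b}\left(\frac{eAb}{n}\right)^{q}
\le\left(\frac{A_1b}{n}\right)^{j},\qquad A_1=(eA)^5.
$$
Take $\alpha=\min\{\eta/2,\,1/(2A_1)\}$. For $b\le\alpha n$ the last bound is at most
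$(A_1b/n)\,2^{1-b/2}$, and these terms sum to $O(1/n)$. Now apply Lemma~\ref{one} and the union
bound.\qed
\medskip

Lemmas~\ref{wit} and~\ref{sum} prove Theorem~\ref{main} for $m\le Kn$, whatever the constant $K$.

\section{Small P\'osa sets remain unlikely in denser graphs}

It remains to treat $m\ge Kn$, where we may choose the constant $K$. Crude estimates now suffice.

\begin{Lemma}\label{dense}
There is an absolute constant $K$ such that, for $m\ge Kn$, with probability $1-O(1/n)$ every
P\'osa pair of $G_3(n,m)$ has $|S|+|T|>n/100$.
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{dense}.}
If $m>n^2/4$, then by Chernoff's bound $G(n,m)$ has minimum degree at least $n/3$ except with
exponentially small probability. The same then holds for $G_3(n,m)$, and $S\cup T$ contains all
neighbors of $x_h$. So let $m=cn$ with $16\le K\le c\le n/4$, and put $r=\lfloor c/2\rfloor$ and
$y=5c/n$.

For disjoint $S,T\subset[n]$ with $k=|S|+|T|\le n/100$, let $N_i(S,T)$ count the graphs on $[n]$
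with $i$ edges in which the vertices of $S$ are isolated and those outside $S\cup T$ have degree at
least $3$. We claim that
\begin{equation}\label{switch}
N_{m-\mu}(S,T)\le y^{\mu}\,2^{|T|-r|S|}\,C(n,m),\qquad 0\le\mu\le m.
\end{equation}

Let $i\le m$. An edge avoiding $S$ can be added to a graph counted by $N_{i-1}(S,T)$ in at least
$\binom{n-k}2-m\ge n^2/5$ ways, and each result arises at most $m$ times. So
$N_{i-1}(S,T)\le yN_i(S,T)$, and it suffices to prove \eqref{switch} for $\mu=0$.

Fix $u\in S\cup T$. Let $a_j$ count the graphs with $m$ edges in which $u$ has degree $j$, the
vertices of $S\setminus\{u\}$ are isolated, and those outside $S\cup T$ have degree at least $3$.
Given such a graph with $j<r$, delete an edge that meets neither $u$ nor a vertex of degree $3$,
and join $u$ to a new neighbor outside $S$. There are at least $m-4n\ge3m/4$ choices for the first
step and at least $n-k-r\ge3n/4$ for the second. The result is counted by $a_{j+1}$, and it arises
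at most $(j+1)n^2/2\le m n/4$ times. Hence $a_{j+1}\ge2a_j$ for $j<r$. It follows that
\begin{align*}
N_m(S,T)&=a_0\le2^{-r}a_r\le2^{-r}N_m(S\setminus\{u\},T)&&\text{if }u\in S,\\
N_m(S,T)&=\sum_{j\ge0}a_j\le2\sum_{j\ge3}a_j=2N_m(S,T\setminus\{u\})&&\text{if }u\in T.
\end{align*}
Removing the vertices of $S\cup T$ one by one gives \eqref{switch}, because
$N_m(\emptyset,\emptyset)=C(n,m)$.

Now let $(S,T)$ be a P\'osa pair of size $k\le n/100$, and let $F$ be the set of edges meeting $S$.
These edges lie within $S\cup T$. By Lemma~\ref{rot}, $F$ contains $E(H)$, and $H$ has more edges
than vertices. Each vertex of $T\setminus V(H)$ supplies a further edge, so $|F|\ge k+1$. Also
$|S|>k/3$ by \eqref{posa}. Deleting $F$ leaves a graph counted by $N_{m-|F|}(S,T)$, so a given
triple $(S,T,F)$ arises with probability at most $y^{|F|}2^{k-rk/3}$.

For given $S$ and $T$,
$$
\sum_{|F|\ge k+1}y^{|F|}\le\binom{\binom k2}{k+1}y^{k+1}(1+y)^{\binom k2}
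\le(2ky)^{k+1}e^{ck/40}.
$$
There are at most $(2en/k)^k$ choices of $(S,T)$. So a P\'osa pair of size $k$ exists with
probability at most
$$
\frac{10ck}{n}\Bigl(40e\,c\,e^{c/40}\,2^{-r/3}\Bigr)^k .
$$
Since $(\ln2)/6>1/40$, the bracket is at most $1/(20c)$ once $K$ is large enough. The bound is then
at most $k2^{-k}/n$, and its sum over $k$ is $O(1/n)$.\qed
\medskip

Using this $K$ in Section~3 gives the linear bound of Theorem~\ref{main} for all $m$. The last
assertion of the theorem follows because $n^{\delta_n}\to\infty$.

\begin{Remark}
The constant $a^*$ has a simple interpretation. In the limiting degree distribution, a random
edge-end lies at a vertex of degree $3$ with probability $\la^2/(2f_2)$, and a path can leave such a
vertex in two ways. With no condition on the degree, the mean number of ways to leave is
$\la f_1/f_2$. So $\la^3f_1/f_2^2$ is the growth rate, per two steps, of the number of paths on which
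every second vertex has degree $3$. The hypothesis of Theorem~\ref{main} keeps this rate below $1$.
\end{Remark}

\end{document}
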